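# A controlled phase gate in optimal time with two uncalibrated quantum dots in a cavity

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct controlled phase gates for two non-identical quantum dots whose effective couplings to a cavity mode are unknown and lie anywhere in an interval $[\lambda,r\lambda]$. Let $\varepsilon$ be the worst-case infidelity and $\ell=\ln(1/\varepsilon)$. Composite gates need an interaction time proportional to $\ell$. We show that the minimum time is of order $\sqrt\ell/\lambda$. If the cavity may also hold a classical field of amplitude $R$, the minimum is of order $[1+\ell/(R+\sqrt\ell)]/\lambda$, with matching upper and lower bounds for every $R$. For $R$ of order $\ell^3$, an unconventional geometric phase gate works for all couplings in a time arbitrarily close to $\pi/\lambda$, the time of the calibrated single-loop gate. The results are proved for the effective Hamiltonian, with ideal single-qubit rotations.

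## 1. Introduction

A bosonic mode that is moved around a state-dependent loop in phase space gives two qubits an entangling geometric phase [1]. Zhang, Yu and Zhang [2] showed how to realize such a gate with two non-identical quantum dots (QDs) in a photonic crystal cavity. Related gates need only a drive of the cavity [3].

These gates require the emitters to be characterized. In Ref. [2], the lasers are adjusted dot by dot until both effective couplings take a prescribed value. The conditional phase is proportional to the product of the two couplings, so an error in either one changes it at first order. Pulse shaping can protect the closure of the loop [4], but it cannot remove this proportionality.

Two kinds of remedy are known. Spin-dependent squeezing or an anharmonic mode cancels the leading sensitivity [5]. Composite sequences of imperfect two-qubit gates and accurate single-qubit rotations [6] reach any accuracy, and the best sequences have length proportional to $\ell=\ln(1/\varepsilon)$ [7]. To our knowledge, this is the best previous scaling of the interaction time.

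Here we improve this scaling and find the optimum. Suppose that both couplings lie in $[\lambda,r\lambda]$ with $r>1$, and that the classical field in the cavity has amplitude at most $R$. We prove that the minimum time obeys

$$
c_r\Big(1+\frac{\ell}{R+\sqrt\ell}\Big)\le\lambda T_{\min}\le C_r\Big(1+\frac{\ell}{R+\sqrt\ell}\Big)\tag{1}
$$

for all $R\ge0$ and $0<\varepsilon\le1/4$, with positive constants that depend only on $r$. Without a cavity drive, the gain over composite gates is quadratic. With $R$ of order $\ell$, the time no longer depends on the accuracy. We also show that the gate of Ref. [2] can be performed on uncalibrated dots with an arbitrarily small loss of speed.

Several ingredients come from earlier work:

- We use quantum signal processing [7,8]. Qubit rotations conditioned on the sign of a quadrature have been used for sensing and cat-state preparation [9], and this is the work closest to our first gate.
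- Rotations that depend in a prescribed way on an unknown amplitude come from ensemble control [10].
- Classical drives of a mode have been used to rotate qubits and to speed up conditional displacements [11]. Here the drive is a reference against which each dot compensates its own coupling.

Section 2 gives the model. Section 3 constructs three gates. Section 4 proves the lower bound and discusses the assumptions, and Section 5 concludes.

## 2. Model and effective Hamiltonian

Each dot $j=A,B$ stores a qubit in two ground states $|g\rangle$ and $|f\rangle$. Its Pauli operators are $X_j,Y_j,Z_j$, with $Z=|g\rangle\langle g|-|f\rangle\langle f|$. We start from the effective Hamiltonian of Ref. [2], in which the excited states have been eliminated, and allow modulated lasers and a cavity drive:

$$
H(t)=-\sum_{j=A,B}\lambda_j\big[u_j(t)\,(a+\alpha(t))+\mathrm{H.c.}\big]\,|g\rangle_j\langle g| .\tag{2}
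$$

Here $\lambda_j=\frac14|\Omega_jg_j(1/\Delta_j+1/\Delta_j^C)|$ contains the laser Rabi frequency, the cavity coupling and the detunings of dot $j$. We know only that $\lambda_A,\lambda_B\in[\lambda,r\lambda]$.

The complex laser envelopes satisfy $|u_j|\le1$. The classical field satisfies $|\alpha|\le R$. It results from a drive $i(\dot\alpha a^\dagger-\dot\alpha^*a)$, and Eq. (2) is written in the frame displaced by $\alpha$. As in the theory of composite two-qubit gates, single-qubit rotations are exact and instantaneous, and the controls may be switched abruptly. No control may depend on $\lambda_A$ or $\lambda_B$.

The cavity starts in the vacuum. The target is $G=e^{i\pi Z_AZ_B/4}$, which is the controlled-$Z$ gate up to fixed single-qubit phases. The error $\varepsilon$ is the largest infidelity of the qubits over all input states and all allowed couplings. If the final state is always within norm distance $\sqrt\varepsilon$ of $G|\psi\rangle|0\rangle$, up to a global phase, then the error is at most $\varepsilon$.

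The gate of Ref. [2] has $u_j=e^{i\delta t}$, $\alpha=0$ and $\lambda_A=\lambda_B=\lambda$. After $l$ loops its conditional phase has magnitude $4\pi l\lambda^2/\delta^2$. Its fastest controlled-$Z$ gate therefore uses one loop and takes the time $\pi/\lambda$.

From now on we set $\lambda=1$. Define

$$
q_\varphi=\tfrac12(ae^{-i\varphi}+a^\dagger e^{i\varphi}),\qquad q=q_0,\qquad p=q_{\pi/2},\qquad [q,p]=i/2 .
$$

In the vacuum, the probability that $|q_\varphi|>x$ is at most $e^{-2x^2}$.

All our gates are built from one step. Set $\alpha=be^{i\varphi}$ with $b$ real. Apply $u_j=e^{-i\varphi}$ for a time $h/2$, flip the qubit, apply $-u_j$ for a time $h/2$, and flip it back. The state-independent force cancels, and the evolution is exactly

$$
S_j(h,\varphi,b)=\exp[\,ih\lambda_j(q_\varphi+b)Z_j\,].\tag{3}
$$

Either sign of $h$ is available, and the step takes the time $|h|$. Both dots can perform the same step simultaneously.

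## 3. Controlled phase gates with unknown couplings

We first recall the signal-processing theorem of Motlagh and Wiebe (Theorems 3 and 4 of Ref. [8]). Any polynomial of degree at most $n$ in $z$ that is bounded by one on $|z|=1$ is the upper-left entry of a product of $n$ factors $\mathrm{diag}(z,1)$ and $n+1$ constant unitaries.

Let $F(y)=\sum_{|k|\le d}c_ke^{ikhy}$ satisfy $|F|\le1$ for real $y$, and apply the theorem to $z^dF$ with $z=e^{ihy}$. It gives a sequence of $2d$ steps $e^{ihyZ/2}$ and fixed rotations whose product $W(y)$ has upper-left entry $F(y)$. The determinant is constant, so a final phase gate puts $W$ in $SU(2)$. The duration is $dh$, the highest frequency allowed in $F$. For real $\theta$,

$$
\|W(y)-e^{i\theta Z}\|^2=2-2\,\mathrm{Re}\,[F(y)e^{-i\theta}].\tag{4}
$$

By Eq. (3), the signal $y$ may be the operator $\lambda_j(q_\varphi+b)$.

### A. Gate without a cavity drive

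In the first gate, dot $A$ moves the field to the left or to the right. Dot $B$ rotates according to the side on which it finds the field, and dot $A$ moves the field back. Only a sign is communicated, so the precise couplings do not matter.

For $L\ge8$, define

$$
t=(1+\sqrt2)\sqrt L,\quad y_0=\tfrac12\sqrt L,\quad Q=\sqrt{L/2},\quad h=\frac{\pi}{r^2t},\quad d=\Big\lceil\frac{2\sqrt L}{h}\Big\rceil .
$$

Then $t/2=y_0+Q$ and $dhy_0\ge L$. Let $\mathcal T_d$ be the Chebyshev polynomial of degree $d$, and put

$$
K(y)=\mathcal T_d\!\left(\frac{\cos(hy/2)}{\cos(hy_0/2)}\right)^{2}.
$$

This is a nonnegative trigonometric polynomial of degree $d$ in $hy$, and $K\le1$ for $y_0\le|y|\le\pi/h$. Since $\operatorname{arcosh}(\sec x)\ge x$, we have $K(0)\ge e^{L}/4$.

The function $K$ is the squared modulus of a sum of $d+1$ harmonics. By the Cauchy–Schwarz inequality, its mean is at least $K(0)/(d+1)$. When $K$ is normalized to a probability density on one period, its weight outside $[-y_0,y_0]$ is therefore at most $4(d+1)e^{-L}$.

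Let $\zeta$ be the convolution of this density with the square wave $\operatorname{sgn}\sin(hy)$. It is real, has degree at most $d$, and satisfies $|\zeta|\le1$. For $z=\pm1$,

$$
1-z\zeta(y)\le8(d+1)e^{-L}\qquad\text{if }\ y_0\le zy\le\pi/h-y_0 .\tag{5}
$$

Take $F=(1+i\zeta)/\sqrt2$, and let $W_B$ be the corresponding sequence on dot $B$. With $V=e^{-it\lambda_ApZ_A}$, the gate is

$$
U=V^\dagger\,W_B(\lambda_Bq)\,V=W_B\big(\lambda_B(q+\lambda_AtZ_A/2)\big).\tag{6}
$$

It commutes with $q$ and $Z_A$, so we can fix their values, with $Z_A=z$. By Eq. (4), the squared distance from the target $e^{i\pi zZ_B/4}$ is $1-z\zeta(y)$, where $y=\lambda_B(q+\lambda_Atz/2)$.

If $|q|\le Q$, then

$$
y_0\le zy\le r^2(t/2+Q)\le\pi/h-y_0,
$$

and Eq. (5) applies. The remaining values of $q$ have probability at most $e^{-L}$, and there $1-z\zeta\le2$. Hence $\varepsilon\le[8(d+1)+2]e^{-L}$. The duration is $2t+dh\le(4+2\sqrt2)\sqrt L+h$. Using $L\ge8$, we obtain

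$$
\boxed{\,T\le7\sqrt L/\lambda,\qquad\varepsilon\le15\,r^2Le^{-L}\,}\tag{7}
$$

for all $\lambda_A,\lambda_B\in[\lambda,r\lambda]$. Thus $T=O(\sqrt\ell/\lambda)$, and the range $r$ enters the time only through a logarithm. The gate uses $O(r^2L)$ rotations.

For example, $r=2$ and $L=16$ give $\varepsilon<1.1\times10^{-4}$ in a time of at most $28/\lambda$. Over the same range, the phase of the original gate varies by a factor of four.

### B. Geometric gate at the calibrated speed

For the other two gates we need the time required to synthesize an analytic phase.

**Lemma 1.** Let $I$ be a compact real interval. Let $\theta$ be analytic within distance $2w$ of $I$ and real on the real axis, with $|\theta'|\le v$ in that region. For $0<\eta\le1$ and $L\ge1$, there is a sequence of duration at most $(1+\eta)v+c_\eta L/w$ such that

$$
\|W(y)-e^{i\theta(y)Z}\|\le e^{-L}\qquad(y\in I).
$$

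The constant $c_\eta$ depends only on $\eta$.

*Proof.* Enlarge $I$ by $w/2$ on each side, and convolve its indicator function with $m$ normalized boxes of width $w/m$. The result $\chi$ lies in $[0,1]$, equals one on $I$, and vanishes beyond distance $w$ from $I$. It satisfies $|\chi^{(k)}|\le(2m/w)^k$ for $k\le m$.

For $1\le k\le m$, take a circle of radius $\rho=k/(v+m/w)\le w$ about a point in the support of $\chi$. On this circle $|e^{i\theta}|\le e^{v\rho}\le e^k$. Cauchy's estimate and $k!\le e\sqrt k\,(k/e)^k$ give

$$
|(e^{i\theta})^{(k)}|\le e\sqrt m\,(v+m/w)^k .
$$

By the Leibniz rule, $|(\chi e^{i\theta})^{(m)}|\le e\sqrt m\,(v+3m/w)^m$.

Extend $\chi e^{i\theta}$ with period $|I|+2w$. Favard's theorem [12] states that a real periodic function whose $(m-1)$th derivative has Lipschitz constant $M$ is within $\pi M/(2s^m)$ of a trigonometric polynomial with frequencies at most $s$. Apply it to the real and imaginary parts with $s=(1+\eta)(v+3m/w)$. The total error is at most $\xi=\pi e\sqrt m\,(1+\eta)^{-m}$.

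Dividing the polynomial by $1+\xi$ gives $F$ with $|F|\le1$ everywhere and $|F-e^{i\theta}|\le2\xi$ on $I$. By Eq. (4), the squared error of $W$ is at most $4\xi$. This is below $e^{-2L}$ for some $m=O_\eta(L)$, and the duration is at most $s$. ∎

The unknown coupling can now be removed by a logarithm. Apply the phase $\frac{\tau b}{2}\ln|y|$ with the classical field $b>0$, and then the opposite phase with the classical field $-b$. Their sum is

$$
\frac{\tau b}{2}\ln|\lambda_j(q_\varphi+b)|-\frac{\tau b}{2}\ln|\lambda_j(q_\varphi-b)|=\tau b\operatorname{artanh}\frac{q_\varphi}{b},\tag{8}
$$

which does not contain $\lambda_j$.

Let $\eta\le1/6$ and $|q_\varphi|\le\eta b$. Use Lemma 1 on $[(1-\eta)b,2rb]$ and on its mirror image, with $w=\eta b$ and $v=|\tau|/[2(1-3\eta)]$. The rotation with phase (8) is then realized with error at most $2e^{-L}$, in a time of at most

$$
\frac{1+\eta}{1-3\eta}\,|\tau|+\frac{2c_\eta L}{\eta b}.\tag{9}
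$$

The phase (8) equals $\tau q_\varphi$ to lowest order. We cancel the higher powers by extrapolation on Chebyshev nodes, a device also used in multiproduct formulas [13]. Put $m=\lceil L\rceil$ and $M=2m^2/\eta^2$. For $k=0,\dots,m$, define

$$
x_k=1+M\Big(1-\cos\frac{k\pi}{m}\Big),\qquad b_k=\frac{R}{\sqrt{x_k}},\qquad\gamma_k=\prod_{i\ne k}\frac{x_i}{x_i-x_k}.
$$

The fields satisfy $\eta R/(3m)\le b_k\le R$. The $\gamma_k$ are the Lagrange weights for evaluation at zero, so $\sum_k\gamma_kx_k^n=\delta_{n0}$ for $0\le n\le m$.

The sign of $\gamma_k$ is $(-1)^k$, which is also the value of $\mathcal T_m(1+(1-x)/M)$ at $x_k$. Therefore

$$
\sum_k|\gamma_k|=\mathcal T_m(1+1/M)\le\cosh\eta\le1+\eta .\tag{10}
$$

Now let $Q=2+\sqrt L$, and assume $R\ge3mQ/\eta^2$, so that $Q\le\eta b_k$ for all $k$. Expanding the inverse hyperbolic tangent gives, for $|q_\varphi|\le Q$,

$$
\Big|\sum_k\gamma_kb_k\operatorname{artanh}\frac{q_\varphi}{b_k}-q_\varphi\Big|\le(1+\eta)Q\sum_{n>m}\eta^{2n}\le Qe^{-2m}.
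$$

Apply the $m+1$ operations (8), with $\tau=t\gamma_k$ and $b=b_k$, to both dots at once. They all commute with $q_\varphi$. On the subspace $|q_\varphi|\le Q$, their product is within $4(m+1)e^{-L}+2tQe^{-2m}$ of

$$
e^{itq_\varphi\Sigma}=D\big(ite^{i\varphi}\Sigma/2\big),\qquad\Sigma=Z_A+Z_B,\tag{11}
$$

where $D(\beta)=e^{\beta a^\dagger-\beta^*a}$. This is a conditional displacement of known size. By Eqs. (9) and (10), it takes a time of at most $(1+\eta)^2t/(1-3\eta)+O_\eta(L^3/R)$.

Finally, perform the displacement (11) for $\varphi=2\pi k/\nu$, with $k=1,\dots,\nu$ and $\nu\ge4$. The field goes around a regular polygon of side $t|\Sigma|/2$. It acquires a phase equal to twice the enclosed area [1,2], namely

$$
\tfrac14\nu t^2\cot(\pi/\nu)\,(1+Z_AZ_B).
$$

This is the gate $G$ when $\nu t=\sqrt{\pi\nu\tan(\pi/\nu)}$.

At each vertex of the ideal path, the cavity is in a coherent state of amplitude at most $\nu t/2<2$ for every qubit basis state. The component with $|q_\varphi|>Q$ thus has norm at most $e^{-L}$. Adding the errors of the edges along the ideal path gives a total norm error $O(\nu Le^{-L})$. The total time satisfies

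$$
T\le\frac{(1+\eta)^2}{1-3\eta}\sqrt{\pi\nu\tan\frac\pi\nu}+O_\eta\Big(\frac{\nu L^3}{R}\Big).
$$

Choose $\eta$ small, $\nu$ large and $L$ a sufficiently large multiple of $\ell$. We conclude that for every $\mu>0$ there is a constant $C_\mu$ such that, for all $\varepsilon\le1/4$,

$$
\boxed{\,R\ge C_\mu\ell^3\quad\Longrightarrow\quad T\le(1+\mu)\,\pi/\lambda\,}\tag{12}
$$

for all allowed couplings. Neither the time nor $C_\mu$ depends on $r$. Both dots receive the same pulses. For $R=C_\mu\ell^3$, the number of rotations is $O_\mu(r\ell^3)$.

### C. Gate with the smallest cavity drive

If a constant factor in time is acceptable, $R$ of order $\ell$ is enough. We use two further consequences of Eq. (3).

First,

$$
S_j(h/2,0,R)\,S_j(-h/2,0,-R)=e^{ih\lambda_jRZ_j},
$$

which acts on the qubit alone. Let $\phi$ be a fixed real-analytic function on $[1,r]$. Apply Lemma 1 with $y=\lambda_jR$ and $\theta(y)=\phi(y/R)$, so that $w\propto R$ and $v\propto1/R$. This realizes $e^{i\phi(\lambda_j)Z_j}$ with error $e^{-L}$ in a time $O(L/R)$. We call such operations *analytic rotations*.

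Second, alternating short steps generated by $qX_j$ and $-pY_j$ gives

$$
J=e^{i\beta(qX_j-pY_j)}=\exp\big[i\beta\,(a|g\rangle_j\langle f|+\mathrm{H.c.})\big],\qquad\beta=\frac{\lambda_j}{2r}\le\frac12,
$$

in the time $1/r$. The ideal evolution below never has more than two photons. With $n$ pairs of steps, the Trotter error along it is therefore $O(1/n)$, uniformly in $\lambda_j$. It can be made arbitrarily small at no cost in time.

The operator $J$ and the analytic rotations preserve the state $|f,0\rangle$ up to a phase. They also preserve each doublet $\mathcal D_n=\mathrm{span}\{|g,n-1\rangle,|f,n\rangle\}$, on which they act as $e^{i\sqrt n\beta X}$ and $e^{i\phi Z}$.

**Lemma 2.** Let $E(\lambda_j)\in SU(2)$ be real-analytic on $[1,r]$, with no entry that vanishes anywhere on this interval. Then a finite product of copies of $E$ and analytic rotations equals $iX$ for every $\lambda_j\in[1,r]$.

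*Proof.* The entries have analytic moduli and arguments. Hence $E=e^{i\phi_1Z}e^{i\omega X}e^{i\phi_2Z}$ with analytic angles and $0<\omega<\pi/2$, and analytic rotations turn $E$ into $e^{i\omega X}$. We have

$$
e^{i\omega X}e^{i\phi Z}e^{i\omega X}=\cos\phi\;e^{2i\omega X}+i\sin\phi\;Z .
$$

Choose an integer $k\ge2$ with $\sin(\pi/2k)<\min\sin2\omega$, and set $\phi=\arccos[\sin(\pi/2k)/\sin2\omega]$. This function is analytic, and the off-diagonal entries of the product have modulus $\sin(\pi/2k)$. Removing the outer Euler angles again gives $e^{i\pi X/2k}$, whose $k$th power is $iX$. ∎

We now follow the pattern of the Cirac–Zoller gate with composite sideband pulses [14]. For dot $A$, apply Lemma 2 to $J$ on $\mathcal D_1$. The resulting operation $M_A$ maps $|g,0\rangle$ to $i|f,1\rangle$ and preserves $|f,0\rangle$ up to a phase. It moves the qubit into the photon number.

For dot $B$, take $E=(Je^{i\phi Z})^3$ with $\phi=\arccos[1/(2\cos\beta)]$. A matrix $\Gamma\in SU(2)$ with half-trace $c$ satisfies $\Gamma^3=(4c^2-1)\Gamma-2c$.

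- On $\mathcal D_1$ we have $c=1/2$, so $E=-1$.
- On $\mathcal D_2$ we have $c=\cos(\sqrt2\beta)/(2\cos\beta)\in(0,1/2)$. The off-diagonal entries of $E$ have modulus $(1-4c^2)\sin(\sqrt2\beta)\in(0,1)$, so no entry vanishes.

Lemma 2 thus gives an operation $\Pi$ that equals $iX$ on $\mathcal D_2$ and is diagonal on $|f,0\rangle$ and $\mathcal D_1$. Hence $\Pi^{-1}Z_B\Pi Z_B$ equals $-1$ on $\mathcal D_2$, and $+1$ on $|f,0\rangle$ and $\mathcal D_1$. With the cavity initially in the vacuum, the sequence

$$
M_A^{-1}\,(\Pi^{-1}Z_B\Pi Z_B)\,M_A
$$

changes the sign of $|gg\rangle$ and leaves the other basis states unchanged. This holds exactly for all couplings.

The number of factors and all the functions $\phi$ depend only on $r$. Realizing each analytic rotation with $L=\ell/2+O_r(1)$ therefore gives error at most $\varepsilon$ with

$$
\boxed{\,T\le C_r(1+\ell/R)/\lambda\,}.\tag{13}
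$$

Using Eq. (7) for $R\le\sqrt\ell$ and Eq. (13) for $R>\sqrt\ell$ proves the upper bound in Eq. (1).

## 4. Optimality and discussions

We now prove the lower bound for arbitrary controls in Eq. (2). It holds even if the two couplings are promised to be equal. Set $\lambda_A=\lambda_B=z$, and take the input $|++\rangle$. Its target state is maximally entangled, so any product state has fidelity at most $1/2$ with it.

In the interaction picture of the single-qubit controls, the Hamiltonian is $zH_1(t)$. The operator $H_1$ maps states with at most $n-1$ photons to states with at most $n$ photons, with norm at most $4(\sqrt n+R)$. For complex $z$ and $s=4|z|T$, the Dyson series of the final state therefore obeys

$$
\|\Psi(z)\|\le\sum_{k\ge0}\frac{s^k(\sqrt k+R)^k}{k!}\le e^{2sR}+\sum_{k\ge0}\frac{(2\sqrt e\,s)^k}{\sqrt{k!}}\le3e^{2sR+11s^2}.\tag{14}
$$

The second step uses $(\sqrt k+R)^k\le2^k(k^{k/2}+R^k)$ and $k^k\le e^kk!$. The third uses the Cauchy–Schwarz inequality with weights $2^{-k}$.

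Let $P_\perp$ project onto the qubit states orthogonal to the target. The function

$$
\mathcal E(z)=\langle\Psi(\bar z)|P_\perp|\Psi(z)\rangle
$$

is entire and equals the infidelity for real $z$. Thus $|\mathcal E|\le\varepsilon$ on $[1,r]$. At $z=0$ the evolution is local, so $\mathcal E(0)\ge1/2$.

Apply the two-constants theorem [15] to the disc $|z|<2r$ with the segment $[1,r]$ removed. It gives $|\mathcal E(0)|\le\varepsilon^{\omega_r}(\max_{|z|\le2r}|\mathcal E|)^{1-\omega_r}$, where $\omega_r>0$ is the harmonic measure of the segment seen from the origin. With Eq. (14), this yields

$$
\omega_r\ell\le\ln18+32\,rTR+1408\,r^2T^2.\tag{15}
$$

We also need a bound that does not involve $R$. At $z=1$, the terms containing $\alpha$ act on single qubits. The remaining terms have norm at most $2$ on states with an empty cavity. By Duhamel's formula, the final state is within $2T$ of a product state. Hence $\sqrt{1-\varepsilon}\le1/\sqrt2+2T$, and $T>0.07$ for $\varepsilon\le1/4$.

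The constant $\ln18$ can now be absorbed into the $T^2$ term of Eq. (15), which gives $\ell\le C_r'T(T+R)$. Either $T\ge\sqrt\ell$, or $T\ge\ell/[C_r'(R+\sqrt\ell)]$. Together with $T>0.07$, this proves the lower bound in Eq. (1). In particular, a time independent of the accuracy requires $R$ at least of order $\ell$, which the gate of Section 3C attains.

**Comparison with composite gates.** Consider a gate made of closed conditional displacements $\beta_j(t)Z_j$ with $|\dot\beta_j|\le1/2$. Its $Z_AZ_B$ angle is $\vartheta=2\,\mathrm{Im}\oint\beta_A^*\,d\beta_B$. Wirtinger's inequality gives $|\vartheta|\le T^2/4\pi$. So $\pi/\lambda$ in Eq. (12) is the shortest time of such a gate, even when the couplings are known to equal $\lambda$. We do not claim that the constant $\pi$ is optimal among all protocols.

Now consider a composite sequence of gates $e^{iz^2\vartheta_kZ_AZ_B}$ and single-qubit rotations. Here $|\mathcal E(z)|\le\exp(2|z|^2\sum_k|\vartheta_k|)$, and the argument above gives

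$$
\omega_r\ell\le\ln2+8r^2\sum_k|\vartheta_k| .
$$

Each loop takes at least $2\sqrt{\pi|\vartheta_k|}$. If the individual angles are bounded, the total time must grow at least linearly in $\ell$. No such sequence can match the scaling of Eqs. (7), (12) or (13).

**What must still be known.** The gate of Section 3A needs no calibrated coupling or cavity field. It also tolerates an unknown relative optical phase $\Delta\varphi$ of the two couplings. This only replaces $\lambda_A$ by $\lambda_A\cos\Delta\varphi$ in Eq. (6), so Eq. (7) holds whenever that product stays in the allowed interval.

The other two gates need the optical phases and the amplitude of $\alpha$, which is common to both dots. Knowledge of this amplitude is necessary. If its scale were also uncertain, we could vary it as $1/z$ over a short interval. The terms containing $\alpha$ would then be $z$-independent local controls, and the lower bound of order $\sqrt\ell$ would return.

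**Cavity decay.** Let the decay rate be $\kappa$. The classical field drops out of the dissipator when $\dot\alpha$ in the drive is replaced by $\dot\alpha+\kappa\alpha/2$. The remaining field satisfies $\langle a^\dagger a\rangle\le(2r\lambda t)^2$, because the force is at most $2r\lambda$. The probability of a jump in the displaced frame is thus at most $4r^2\lambda^2\kappa T^3/3$. For the gate of Section 3B, this bound does not grow with $R$ or $\ell$.

The gate of Section 3A, in contrast, stores of order $\ell$ state-dependent photons. It suits systems in which qubit decoherence matters more than cavity loss.

**Range of validity.** The couplings are taken to be constant during the gate. The time $T$ counts only the dot–cavity interaction, so the speedups require single-qubit rotations and field switching that are fast in comparison. In a real device, Eq. (2) also requires $|g_j|R\ll|\Omega_j|$ and negligible dispersive shifts. These conditions, together with decoherence, limit the usable $R$ and the attainable error. We report no simulations of a specific device.

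## 5. Conclusion

We have determined, up to constants, the minimum time of a cavity-mediated controlled phase gate between two dots with unknown couplings. Without a cavity drive it is of order $\sqrt{\ln(1/\varepsilon)}$, quadratically shorter than that of composite gates. A classical field of amplitude of order $\ln(1/\varepsilon)$ is necessary and sufficient to make it independent of the accuracy. With a field of order $\ln^3(1/\varepsilon)$, the unconventional geometric gate runs on uncalibrated dots in essentially the time that it takes for calibrated dots with the weakest allowed coupling. The proofs use only a state-dependent force, so they apply equally to trapped ions and longitudinally coupled circuits described by Eq. (2).
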